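\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\huaA}{\mathcal{A}}
\newcommand{\huaB}{\mathcal{B}}
\newcommand{\huaH}{\mathcal{H}}
\newcommand{\src}{\mathbf{s}}
\newcommand{\tgt}{\mathbf{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dst}{\frac{\partial^2}{\partial s\,\partial t}\Big|_{s=t=0}}

\begin{document}

\title[Differentiation of Rota-Baxter Lie groups]{Differentiation of Rota-Baxter Lie groups by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the theorem of Guo, Lang and Sheng that the tangent map of a Rota-Baxter operator on a Lie group is a Rota-Baxter operator of weight $1$. The proof uses only the chain rule and the definition of the Lie bracket, and constructs no auxiliary group or algebra. The same computation differentiates Rota-Baxter Lie groupoids. A short proof of the factorization theorem for Rota-Baxter groups is also provided.
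\end{abstract}

\subjclass[2020]{22E60, 17B38, 22A22}

\keywords{Rota-Baxter Lie group, Rota-Baxter Lie algebra, differentiation, factorization, Rota-Baxter Lie groupoid}

\maketitle

\tableofcontents

\section{Introduction}

We pass from Rota-Baxter operators on Lie groups to those on Lie algebras by taking one mixed derivative of the defining relation.

\subsection{Rota-Baxter Lie algebras and Rota-Baxter Lie groups}

A linear map $B$ from a Lie algebra $\g$ to itself is a {\bf Rota-Baxter operator of weight $1$} if
\begin{equation}\label{eq:alg}
[B(u),B(v)]=B\big([B(u),v]+[u,B(v)]+[u,v]\big),\qquad \forall~u,v\in\g.
\end{equation}
This is a form of the modified Yang-Baxter equation, on which Semenov-Tian-Shansky~\cite{STS} based his factorization method for integrable systems. Its group counterpart was found by Guo, Lang and Sheng~\cite{GLS}. They call a smooth map $\B$ from a Lie group $G$ to itself a {\bf Rota-Baxter operator}, and $(G,\B)$ a {\bf Rota-Baxter Lie group}, if
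\begin{equation}\label{eq:grp}
\B(g)\B(h)=\B\big(g\,\B(g)\,h\,\B(g)^{-1}\big),\qquad \forall~g,h\in G.
\end{equation}
Their main theorem states that the tangent map of $\B$ at the identity satisfies Eq.~\eqref{eq:alg}. They also prove a global factorization theorem for $(G,\B)$ and extend the main theorem to Lie groupoids. For later developments on abstract groups, post-groups and group schemes, see~\cite{BGST,BG,LMT}.

\subsection{Earlier proofs of the differentiation theorem}

We know of four routes from Eq.~\eqref{eq:grp} to Eq.~\eqref{eq:alg}.
\begin{enumerate}
\item The original proof~\cite[Section~2.2]{GLS} applies Eq.~\eqref{eq:grp} twice to the triple product $\B(\exp tu)\B(\exp sv)\B(\exp(-tu))$, and differentiates the resulting nested expression.
\item One can verify that $g*h:=g\B(g)h\B(g)^{-1}$ is a second Lie group structure on $G$, compute its Lie bracket, and differentiate the homomorphism $\B:(G,*)\to G$. This descendent group is studied in~\cite[Section~2.2]{GLS} and, for relative operators, in~\cite{JSZ}.
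\item The graph of $\B$ is a Lie subgroup of the semidirect product $G\rtimes G$~\cite{GLS,JSZ}. Hence its tangent space is a subalgebra of the Lie algebra of $G\rtimes G$, and the formula for the bracket of the latter gives Eq.~\eqref{eq:alg}. This is the shortest earlier proof known to us. Bai, Guo and Wang write it out for algebraic groups in~\cite[Propositions~2.2 and~2.8]{BGW}.
\item Goncharov~\cite[Lemma~4]{Go} showed that a Rota-Baxter operator on the Hopf algebra $U(\g)$ restricts to one on $\g$. To apply this, one identifies $U(\g)$ with the distributions supported at the identity and shows that $\B$ induces a coalgebra map satisfying the Hopf version of Eq.~\eqref{eq:grp}. Compare~\cite[Section~3]{BGW}.
\end{enumerate}

\subsection{A direct approach}

Each of the last three routes builds an auxiliary structure, verifies its axioms, and then appeals to general Lie theory. None of these steps is needed, and neither is the triple product of the first route. The letter $g$ occurs three times on the right hand side of Eq.~\eqref{eq:grp}. So, after composing with a function, the chain rule gives three terms,
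\[
uv+B(u)v-vB(u),
\]
and their skew-symmetrization is the argument of $B$ in Eq.~\eqref{eq:alg}. This is the dotted arrow in the following diagram.
\[
\xymatrix{
\text{\small Eq.~\eqref{eq:grp} on $G$}\ar@{.>}[rr]^-{\text{chain rule}}\ar[d]_{\text{construction}} && \text{\small Eq.~\eqref{eq:alg} on $\g$}\\
\text{\small auxiliary group or Hopf algebra}\ar[rr]^-{\text{Lie theory}} && \text{\small its Lie algebra}\ar[u]_{\text{computation}}
}
\]

The closest earlier computation is Goncharov's. The three terms above and their skew-symmetrization appear, as algebra in $U(\g)$, in the proof of~\cite[Lemma~4]{Go}, where an operator on $U(\g)$ is given in advance. What we add is that the required identity can be read off from Eq.~\eqref{eq:grp} on the Lie group itself, without constructing such an operator.

\subsection{Outline of the paper}

Section~\ref{sec:diff} contains the complete proof of the main theorem (Theorem~\ref{thm:main}). The other two sections are not needed for it and treat its companions in~\cite{GLS}. In Section~\ref{sec:fact}, we derive the factorization theorem (Theorem~\ref{thm:fact}) from the symmetries of the map $\B$. In Section~\ref{sec:oid}, we apply the computation of Section~\ref{sec:diff} to Lie groupoids (Theorem~\ref{thm:oid}). No result on Rota-Baxter operators is assumed in any of the proofs.

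\section{Differentiation of Rota-Baxter Lie groups}\label{sec:diff}

In this section, we recall the definition of the Lie bracket and deduce the main theorem from it.

Let $G$ be a Lie group with identity $e$, and let $\g=T_eG$. By a {\bf path with velocity $x\in\g$} we mean a smooth curve $a_s$ in $G$ with $a_0=e$ and $\frac{d}{ds}\big|_{s=0}a_s=x$. As usual, $x$ acts on $f\in C^\infty(G)$ as a left-invariant vector field, and the bracket is the commutator of these operators:
\[
(xf)(g)=\frac{d}{ds}\Big|_{s=0}f(ga_s),\qquad [x,y]=xy-yx.
\]
Using the first formula twice, for paths $a_s$ and $b_t$ with velocities $x$ and $y$ we have
\begin{equation}\label{eq:two}
\dst f(a_sb_t)=(xyf)(e).
\end{equation}

\begin{thm}[\cite{GLS}]\label{thm:main}
For every Rota-Baxter Lie group $(G,\B)$, the tangent map $B=\B_{*e}$ is a Rota-Baxter operator of weight $1$ on $\g$.
\end{thm}

\begin{proof}
Taking $g=h=e$ in Eq.~\eqref{eq:grp} gives $\B(e)=e$. Let $g_s$ and $h_t$ be paths with velocities $u$ and $v$. Then $\B(g_s)^{\pm1}$ and $\B(h_t)$ are paths with velocities $\pm B(u)$ and $B(v)$. For $f\in C^\infty(G)$ and $F:=f\circ\B$, Eq.~\eqref{eq:grp} gives
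\[
f\big(\B(g_s)\B(h_t)\big)=F\big(g_s\,\B(g_s)\,h_t\,\B(g_s)^{-1}\big).
\]
By the chain rule, applied to the three occurrences of $s$, the right hand side has the same $s$-derivative at $s=0$ as
\[
F(g_sh_t)+F\big(\B(g_s)h_t\big)+F\big(h_t\B(g_s)^{-1}\big).
\]
Differentiating also in $t$ and using Eq.~\eqref{eq:two}, we obtain
\begin{equation}\label{eq:key}
\big(B(u)B(v)f\big)(e)=\big((uv+B(u)v-vB(u))F\big)(e).
\end{equation}
Now interchange $u$ and $v$ and subtract. With $w:=[u,v]+[B(u),v]+[u,B(v)]\in\g$, the result is
\[
\big([B(u),B(v)]f\big)(e)=(wF)(e)=\big(B(w)f\big)(e),
\]
where the last equality is the definition of the tangent map. Since $f$ is arbitrary, $[B(u),B(v)]=B(w)$.
\end{proof}

\begin{rmk}
If the terms $B(u)v-vB(u)$ are deleted from Eq.~\eqref{eq:key}, what remains is a proof from the definitions that the tangent map of a Lie group homomorphism preserves brackets. The descendent group proof invokes that fact for $\B:(G,*)\to G$, and the graph proof invokes it for the inclusion of the graph. Thus the whole argument above exceeds the proof of this one ingredient by two terms of the chain rule. These two terms replace both the verification of the group axioms and the determination of the Lie algebra of $(G,*)$ or of $G\rtimes G$.
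\end{rmk}

\begin{rmk}
Eq.~\eqref{eq:grp} was used only near $(e,e)$, so the proof also covers the local Rota-Baxter operators of~\cite{JSZ}. For the operators of weight $-1$ in~\cite{GLS}, the argument on the right hand side of Eq.~\eqref{eq:grp} is $\B(g)h\B(g)^{-1}g$. Then $uv$ becomes $vu$ in Eq.~\eqref{eq:key}, and we get Eq.~\eqref{eq:alg} with $-[u,v]$ in place of $[u,v]$, which is the identity of weight $-1$.
\end{rmk}

\section{Factorization of Rota-Baxter groups}\label{sec:fact}

In this section, we prove the factorization theorem~\cite[Theorem~3.5]{GLS}, together with the facts needed to state it. We regard Eq.~\eqref{eq:grp} as a symmetry of the map $\B$. Symmetries always form a group, so the descendent group is again unnecessary. The second half of the proof is the classical argument for Goursat's lemma on subgroups of a direct product. See~\cite[Section~5]{LS} for another approach, by matched pairs.

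Let $G$ be any group and let $\B:G\to G$ satisfy Eq.~\eqref{eq:grp}, so that $\B(e)=e$. Following~\cite{GLS}, put $\B_+(g):=g\B(g)$ and
\[
G_+:=\B_+(G),\qquad G_-:=\B(G),\qquad K_+:=\B^{-1}(e),\qquad K_-:=\B_+^{-1}(e).
\]

\begin{thm}[\cite{GLS}]\label{thm:fact}
The sets $G_\pm$ are subgroups of $G$, the sets $K_\pm$ are normal subgroups of $G_\pm$, and $\Theta(\B(g)K_-):=\B_+(g)K_+$ defines an isomorphism $G_-/K_-\to G_+/K_+$. Each $g\in G$ equals $ab^{-1}$ for exactly one pair $(a,b)$ in
\[
G_\Theta:=\{(a,b)\in G_+\times G_-\mid \Theta(bK_-)=aK_+\}.
\]
\end{thm}

\begin{proof}
Consider
\[
S:=\{(a,b)\in G\times G\mid \B(ahb^{-1})=b\,\B(h),\ \forall~h\in G\}.
\]
This is a subgroup, being the stabilizer of $\B$ for the action $((a,b)\cdot\varphi)(h):=b\,\varphi(a^{-1}hb)$ of $G\times G$ on maps $\varphi:G\to G$. Eq.~\eqref{eq:grp} says that $(\B_+(g),\B(g))\in S$ for all $g$. Conversely, let $(a,b)\in S$ and $g=ab^{-1}$. Taking $h=e$ gives $b=\B(g)$, and so $a=\B_+(g)$. Thus $(a,b)\mapsto ab^{-1}$ is a bijection $S\to G$ with inverse $g\mapsto(\B_+(g),\B(g))$. It remains to construct $\Theta$ and to show that $S=G_\Theta$.

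By this description, the two projections of $S$ have images $G_+$ and $G_-$, and kernels $\{e\}\times K_-^{-1}$ and $K_+\times\{e\}$. Hence $G_\pm$ and $K_\pm$ are subgroups, and $K_\pm$ is normal in $G_\pm$ as the image of a normal subgroup of $S$. For $(a,b)\in S$, we have $(a,e)\in S$ if and only if $(e,b)\in S$. So the two surjections $S\to G_\pm/K_\pm$ have the same kernel. They therefore induce the isomorphism $\Theta$, and $S\subseteq G_\Theta$. Finally, given $(a,b)\in G_\Theta$, choose $a'$ with $(a',b)\in S$. Then $a=a'k$ for some $k\in K_+$, and $(a,b)=(a',b)(k,e)\in S$.
\end{proof}

\begin{rmk}
For a Rota-Baxter Lie group, $S$ is a closed subgroup of $G\times G$. The groups $G_\pm$ are then Lie subgroups of $G$, as images of $S$, and $\Theta$ is an isomorphism of Lie groups, since both $G_\pm/K_\pm$ are identified with $S/(K_+\times K_-)$.
\end{rmk}

\section{Differentiation of Rota-Baxter Lie groupoids}\label{sec:oid}

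In this section, we show that the proof of Theorem~\ref{thm:main} applies to Lie groupoids once group elements are replaced by sections of the target map. The proof in~\cite[Section~4.3]{GLS} goes through the descendent Lie groupoid. See~\cite{STZ} for the related differentiation of post-Lie groupoids, and~\cite{Ma} for the standard notions recalled below.

\subsection{Rota-Baxter operators on Lie groupoids}

Let $\G\rightrightarrows M$ be a transitive Lie groupoid with source $\src$, target $\tgt$ and units $1_m$, the product $gh$ being defined when $\src(g)=\tgt(h)$. Its Lie algebroid is $\huaA=\ker(\tgt_*)|_M$, with anchor $a_\huaA=\src_*$. Sections of $\huaA$ act on $C^\infty(\G)$ as left-invariant vector fields, and their bracket is the commutator. The opposite sign is used in~\cite{GLS}, which has no effect on Eq.~\eqref{eq:alg}. The isotropy groups form a closed submanifold $\huaH\subseteq\G$, which is a bundle of Lie groups with Lie algebra bundle $\ker(a_\huaA)$.

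\begin{defi}[\cite{GLS}]
A {\bf Rota-Baxter operator} on $\G$ is a smooth map $\B:\huaH\to\G$ with $\tgt\circ\B=\tgt$ and $\B(1_m)=1_m$ for all $m\in M$, such that Eq.~\eqref{eq:grp} holds for all $g,h\in\huaH$ with $\src(\B(g))=\tgt(h)$.
\end{defi}

The condition $\B(1_m)=1_m$ is implicit in~\cite{GLS}. It is needed in order that the tangent map of $\B$ along the units be a bundle map $\huaB:\ker(a_\huaA)\to\huaA$ over $M$.

\subsection{Paths of sections and the differentiation theorem}

Sections $\sigma,\tau:M\to\G$ of $\tgt$ have the associative product
\[
(\sigma\tau)(m):=\sigma(m)\,\tau\big(\src(\sigma(m))\big).
\]
A {\bf path with velocity $x\in\Gamma(\huaA)$} now means a smooth family $\sigma_s$ of such sections with $\sigma_0(m)=1_m$ and $\frac{d}{ds}\big|_{s=0}\sigma_s(m)=x(m)$. By left invariance, $(xf)(g)=\frac{d}{ds}\big|_{s=0}f\big(g\,\sigma_s(\src(g))\big)$. So for paths $\sigma_s$ and $\tau_t$ with velocities $x$ and $y$,
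\begin{equation}\label{eq:twooid}
\dst f\big((\sigma_s\tau_t)(m)\big)=(xyf)(1_m).
\end{equation}
Here the paths need only be defined near $m$ and for small parameters. In this local sense every path has an inverse. Indeed, $(s,n)\mapsto(s,\src(\sigma_s(n)))$ is a local diffeomorphism at $(0,m)$, so $\sigma_s^{-1}\big(\src(\sigma_s(n))\big):=\sigma_s(n)^{-1}$ defines a path near $m$. Its velocity is $-x$, because $\sigma_s\sigma_s^{-1}$ is the unit section.

\begin{thm}[\cite{GLS}]\label{thm:oid}
If $\B$ is a Rota-Baxter operator on a transitive Lie groupoid $\G$, then $(\huaA,\huaB)$ is a Rota-Baxter Lie algebroid. That is, $\huaB$ satisfies Eq.~\eqref{eq:alg} for all $u,v\in\Gamma(\ker(a_\huaA))$.
\end{thm}

\begin{proof}
The paths $g_s(n):=\exp(su(n))$ and $h_t(n):=\exp(tv(n))$ take values in $\huaH$ and have velocities $u$ and $v$. Hence $\sigma_s:=\B\circ g_s$ and $\tau_t:=\B\circ h_t$ are paths with velocities $\huaB(u)$ and $\huaB(v)$. Fix $m\in M$ and $f\in C^\infty(\G)$, and extend $f\circ\B$ from $\huaH$ to a function $F\in C^\infty(\G)$. Eq.~\eqref{eq:grp} for the elements $g_s(m)$ and $h_t\big(\src(\sigma_s(m))\big)$ gives
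\[
f\big((\sigma_s\tau_t)(m)\big)=F\big((g_s\,\sigma_s\,h_t\,\sigma_s^{-1})(m)\big).
\]
By the chain rule, the right hand side has the same $s$-derivative at $s=0$ as
\[
F\big((g_sh_t)(m)\big)+F\big((\sigma_sh_t)(m)\big)+F\big((h_t\sigma_s^{-1})(m)\big).
\]
Thus Eq.~\eqref{eq:twooid} yields
\[
\big(\huaB(u)\huaB(v)f\big)(1_m)=\big((uv+\huaB(u)v-v\huaB(u))F\big)(1_m).
\]
Interchanging $u$ and $v$ and subtracting, we get $\big([\huaB(u),\huaB(v)]f\big)(1_m)=(wF)(1_m)$, where $w:=[u,v]+[\huaB(u),v]+[u,\huaB(v)]$. Since the anchor preserves brackets, $w$ is a section of $\ker(a_\huaA)$. So $w(m)$ is tangent to $\huaH$, on which $F=f\circ\B$, and therefore $(wF)(1_m)=\big(\huaB(w)f\big)(1_m)$. As $f$ and $m$ are arbitrary, $[\huaB(u),\huaB(v)]=\huaB(w)$.
\end{proof}

\end{document}
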